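# Logarithmic Error Scaling in Massive Localization Networks: A Proof by Random Quadrilaterals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooperation lets wireless devices localize themselves far from any anchor. According to Xiong, Wu, Shen and Win, the average error bound in large lattice and stochastic geometric networks is logarithmic in the reciprocal of the anchor density. This paper gives an elementary proof of that law. One of the six distances among four points is controlled by the other five, and we average this relation over two of the points. The resulting inequality treats range-only and range-and-bearing measurements together, on lattices and on random networks. We also obtain the single-anchor laws and the decomposition of the Fisher information, and correct two accompanying assertions.

## I. Introduction

Devices without satellite coverage can find their positions by measuring ranges and bearings to one another. A few nodes, the anchors, know their positions, and the remaining agents must infer theirs. The attainable accuracy is described by the equivalent Fisher information matrix (EFIM) and the squared position error bound (SPEB) [2].

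The main result of Xiong, Wu, Shen and Win [1] is that the average SPEB grows only logarithmically as anchors become sparse. Their argument develops random walks with matrix-valued transition weights, together with hitting and potential kernels. It estimates these kernels by Fourier analysis on the infinite lattice, treats range-only measurements separately, and reaches random networks through minimax grid matching.

The closest earlier result is due to Barooah and Hespanha [3], who derive the single-anchor law from an electrical analogy. They need full-rank information on every link, bounded degrees and bounded holes. This excludes both range-only links and random networks. With ranges alone, the EFIM is a weighted rigidity matrix [4]. Javanmard and Montanari [5] estimate such matrices by passing forces along chains of nodes, when the range is a large multiple of the connectivity threshold.

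We work directly with the quadratic form of the EFIM and use no lemma of [1]. Table I lists the results, with the numbering of the arXiv version of [1].

**Table I. Statements of [1] and their counterparts here**

| Statement in [1] | Setting | Result | Here |
|---|---|---|---|
| Theorem 1 | Any network | EFIM decomposition | Theorem 1 |
| Propositions 3, 4 | Lattice, one anchor at distance $d$ | $\Theta(\log d)$ | Theorem 2(a) |
| Proposition 5 | Lattice, anchor density $\lambda$ | $\Theta(\log\lambda^{-1})$ | Theorem 2(b) |
| Theorem 2 | Random, one anchor at distance $R$ | $O(\log R)$, tight iff $\gamma>4$ | Theorem 3(a), Proposition 3 |
| Proposition 6 | Random, anchor density $\lambda$ | $O(\log\lambda^{-1})$ | Theorem 3(b) |

Our contributions are the following.

- We derive all the upper bounds from one averaging inequality, and all the lower bounds from one test function.
- For random networks we keep the connectivity hypothesis of [1], include agents at the boundary, and add a lower bound for random anchors.
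- We show that two assertions of [1] fail as written. The series in its Theorem 1 can diverge for range-only links. The lower bound in its Theorem 2 needs a range-dependent factor when the path loss exponent $\gamma$ is at most $4$.

Section II fixes the model and Section III gives the deterministic bounds. Section IV states the scaling laws, Section V discusses them, and Section VI concludes. Appendices B–E contain the whole proof of the scaling laws.

*Notations:* Nodes are identified with their positions, $|x|$ is the Euclidean norm, and $B(x,t)$ is a closed disc. The *cell* of $z\in\mathbb Z^2$ is $Q_z=z+[-\frac12,\frac12)^2$, and the indices $z,u$ run over $\mathbb Z^2$. Positive constants $c,C$ may change from line to line and do not depend on the network size or the range. "With high probability" (w.h.p.) means with probability tending to one. For $t\ge2$ put
$$\omega_t(x)=\frac{t}{(1+|x|)(t+|x|)}.$$
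This weight is of order $(1+|x|)^{-1}$ for $|x|\le Ct$, and changes by a bounded factor when $t$ does. Uniformly in $x$ and $y$,
$$\omega_t(x)\le(1+|x-y|)^2\omega_t(y),\qquad \sum_z\omega_t(z-x)^2=\Theta(\log t).\tag{1}$$

## II. System Model and Evaluation of the EFIM

Two nodes $x,y$ at distance $d$ are *linked* if $d\le r$, where $r\ge1$ is the range. As in [1], the link carries the information
$$J_{xy}=d^{-\gamma}\big(\kappa_1ee^{\mathsf T}+\kappa_2d^{-2}e_\perp e_\perp^{\mathsf T}\big).\tag{2}$$
Here $e$ and $e_\perp$ are unit vectors along and across the link, and $\gamma,\kappa_1>0$. With one antenna per node ($N_{\rm t}=1$) we have $\kappa_2=0$. With arrays ($N_{\rm t}\ge2$) we have $\kappa_2>0$.

The EFIM of the agents is $D-A$. The matrix $D$ is block diagonal with blocks $D_x=\sum_yJ_{xy}$, and $A$ has the block $J_{xy}$ for each linked pair of agents. For a displacement $v(x)\in\mathbb R^2$ of the nodes that vanishes at the anchors, its quadratic form is the *energy*
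$$\mathcal E(v)=\sum_{\text{links }xy}\mathcal E_{xy},\qquad \mathcal E_{xy}=(v(x)-v(y))^{\mathsf T}J_{xy}(v(x)-v(y)).$$
The EFIM $J_{\rm e}(p)$ of an agent $p$ is a Schur complement of $D-A$, so
$$y^{\mathsf T}J_{\rm e}(p)\,y=\min\{\mathcal E(v):v(p)=y\}.\tag{3}$$

We write $\operatorname{err}(p)$ for the SPEB $\operatorname{tr}J_{\rm e}(p)^{-1}$, with one exception. If $N_{\rm t}=1$ and there is a single anchor $\nu$, an infinitesimal rotation about $\nu$ has zero energy. Hence $J_{\rm e}(p)=j_p\,ee^{\mathsf T}$, where $e$ is the unit vector from $\nu$ to $p$. In this case $\operatorname{err}(p)=1/j_p$ is the radial error, as in [1].

By (3), an inequality $|v(p)|^2\le M\mathcal E(v)$ for all $v$ gives $\operatorname{err}(p)\le2M$. In the exceptional case it suffices to bound $e^{\mathsf T}v(p)$. Conversely, any one $v$ gives $\operatorname{err}(p)\ge|v(p)|^2/\mathcal E(v)$, provided that $v(p)$ is radial in the exceptional case.

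## III. Information Coupling and Stretch Analysis

### A. Decomposition of the EFIM

The decomposition from which [1] starts is not needed later, but it has a short proof.

**Theorem 1.** Suppose that $D-A$ is invertible and let $T=D^{-1}A$. Then
$$J_{\rm e}(p)=D_p(I+\Delta_p)^{-1},\qquad \Delta_p=\lim_{\theta\uparrow1}\sum_{n\ge1}\theta^n[T^n]_{pp},$$
and $\Delta_p$ is nonnegative in the sense that $\Delta_pD_p^{-1}\succeq0$. One may set $\theta=1$ whenever the resulting series converges. It always converges for $N_{\rm t}\ge2$, but can diverge for $N_{\rm t}=1$.

*Proof:* See Appendix A.

### B. Segments and Quadrilaterals

Let $\beta(x,y)=x^{\mathsf T}y$ if $N_{\rm t}=1$, and $\beta(x,y)=(x^{\mathsf T}y,\det[x\ y])$ if $N_{\rm t}\ge2$. In the second case $|\beta(x,y)|=|x||y|$. The *stretch* of a pair of points is
$$s(x,y)=\beta\big(x-y,\;v(x)-v(y)\big).$$
By (2), a link of length $d$ satisfies
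$$|s(x,y)|^2\le C(1+d)^{\gamma+4}\mathcal E_{xy}.\tag{4}$$

Bilinearity gives two identities for any vector field $v$. If $x=x_0,\dots,x_n=y$ divide a segment equally, then
$$s(x,y)=n\sum_{i=1}^ns(x_{i-1},x_i).\tag{5}$$
For any points $x_i$ and any coefficients with $\sum_ic_i=0$,
$$\sum_{i<j}c_ic_j\,s(x_i,x_j)=-\beta\Big(\sum_ic_ix_i,\ \sum_ic_iv(x_i)\Big).\tag{6}$$
To check (6), expand half the sum over all ordered pairs. The terms $\beta(x_i,v(x_i))$ drop out because $\sum_jc_j=0$.

Four points in the plane have an affine dependence in which each coefficient is the signed area of the triangle on the other three. For these coefficients the right side of (6) vanishes. Thus, if $x,y,a,b$ have diameter at most $d$ and the triangles $xab$ and $yab$ have area at least $\delta d^2$, then
$$|s(x,y)|\le\delta^{-2}\big(|s(x,a)|+|s(x,b)|+|s(y,a)|+|s(y,b)|+|s(a,b)|\big).\tag{7}$$

These relations explain the logarithm. Applying (5) along the segment from an agent to an anchor gives an error linear in its length. Relation (7) lets us use five *random* segments instead. They visit a cell at distance $k$ from the nearer endpoint with probability $O(1/k)$, and the squares of these probabilities have a logarithmic sum.

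### C. Two Deterministic Bounds

Let $K$ be a disc or a square. Let $\delta\le1/100$ be a small absolute constant, fixed in Appendix E.

**Definition 1.** A *frame of size* $h\ge1$ for the cell $Q_z$ is a triple of nodes in $K\cap B(z,2h)$ spanning a triangle of area at least $h^2/100$.

**Definition 2.** Nodes $x,y\in K$ at distance $d$ are *braced* if there are nodes $a,b\in K$ such that the other five distances among $x,y,a,b$ are at most $0.99d$, and the triangles $xab$ and $yab$ have area at least $\delta d^2$.

**Proposition 1 (Upper bound).** Suppose that each cell $Q_z$ meeting $K$ has a frame of size $h_z$, and that any two nodes of $K$ within distance $7\max_zh_z$ are linked or braced. For suitable constants $C_0$ and $m$, put
$$W_u=\sum_{z:\,|z-u|\le C_0h_z}h_z^m,\qquad S_t(x)=\sum_u\omega_t(u-x)^2W_u^2.$$
Let $p\in K$ be an agent.

(a) If $\nu\in K$ is the only anchor and $t=|p-\nu|\ge2$, then $\operatorname{err}(p)\le C\big(S_t(p)+S_t(\nu)\big)$.

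(b) If anchors $q_1,q_2,q_3$ form a frame of size $t\ge2$ for the cell of $p$, then $\operatorname{err}(p)\le C\big(S_t(p)+\sum_jS_t(q_j)\big)$.

*Proof:* See Appendix B.

The lower bound must allow for the singularity of (2) at $d=0$. Join agents at distance at most $1/4$, and call the connected components *clusters*. Let $\rho_x$ be the diameter of the cluster of $x$, with $\rho_x=0$ for anchors. Put
$$U_z=\sum_{\text{nodes }x\in Q_z}(1+\rho_x)^6,\qquad \phi_u=(1+|u|)^{2-\gamma}\,\mathbf 1\{|u|\le r+2\},\qquad \sigma=\sum_u\phi_u.$$
The factor $\sigma$ is bounded if $r$ is fixed or if $\gamma>4$.

**Proposition 2 (Lower bound).** Let $t\ge2$. If no anchor lies within $2t$ of the agent $p$, and $1+\rho_p\le\sqrt t$, then
$$\operatorname{err}(p)\ge\frac{c\log^2t}{F_t(p)},\qquad F_t(p)=\sum_{z,u}\omega_t(z-p)^2\phi_{u-z}U_zU_u.$$

*Proof:* See Appendix C.

## IV. Large-Scale Networks

The network region $\Omega$ is a disc or a square centred at the origin, with diameter $D_{\rm net}\to\infty$. We write $\overline{\operatorname{err}}(\mathcal R)$ for the average error of the agents in a set $\mathcal R$. The anchor density is $\lambda=L^{-2}$, and we assume $L\to\infty$ and $L=o(D_{\rm net})$. Both theorems hold for every $N_{\rm t}\ge1$.

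### A. Large Lattice Networks

**Condition 1.** The nodes are the points of $\mathbb Z^2\cap\Omega$. The range is fixed, with $r\ge\sqrt2$ if $N_{\rm t}=1$.

The last requirement is necessary, since otherwise a row without anchors slides freely.

**Theorem 2.** Assume Condition 1.

(a) Let $\nu$ be the only anchor. If $d=|p-\nu|\to\infty$ and $d=o(\operatorname{dist}(p,\partial\Omega))$, then $\operatorname{err}(p)=\Theta(\log d)$.

(b) Let the anchors be the nodes of the sublattice $L\mathbb Z^2$. For fixed $0<\epsilon<1$,
$$\overline{\operatorname{err}}\big((1-\epsilon)\Omega\big)=\Theta(\log\lambda^{-1}).$$

*Proof:* See Appendix D.

### B. Stochastic Geometric Networks

We choose the unit of length so that the agents have density one.

**Condition 2.** The region has area $N$ and contains $N$ independent uniform agents. The anchors are placed independently of the agents. The range $r=r_N$ is such that the network is connected with probability $1-o(1/N)$.

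**Theorem 3.** Assume Condition 2.

(a) Let $\nu$ be the only anchor. Let $\mathcal R$ be the part inside $\Omega$ of the ring $\{x:\big||x-\nu|-R\big|\le w/2\}$, where $R\to\infty$ and $c\le w\le R$. If $\mathcal R$ has at least a fixed fraction of the area of the ring, then w.h.p.
$$c\,\sigma^{-1}\log R\le\overline{\operatorname{err}}(\mathcal R)\le C\log R.$$

(b) Let there be $\lambda N$ independent uniform anchors, and let $\mathcal R=(1-\epsilon)\Omega$ for fixed $0\le\epsilon<1$. Then w.h.p.
$$c\,\sigma^{-1}\log\lambda^{-1}\le\overline{\operatorname{err}}(\mathcal R)\le C\log\lambda^{-1}.$$

*Proof:* See Appendix E.

For $\gamma>4$, the two averages are therefore $\Theta(\log R)$ and $\Theta(\log\lambda^{-1})$.

## V. Discussions

### A. Dependence on Range and Density

Theorem 2 of [1] states $\Theta(\log R)$ without the factor $\sigma$. However, Condition 2 forces $r\to\infty$, and for $\gamma\le4$ the long links then improve the order of the error.

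**Proposition 3.** In Theorem 3(a), if $\gamma\le4$, then $\overline{\operatorname{err}}(\mathcal R)/\log R\to0$ in probability.

*Proof:* See Appendix F.

Theorem 3(a) thus gives the two-sided law with fixed constants for exactly those exponents for which it is true.

Connectivity can also be achieved by letting the agent density $n_0\ge1$ grow. Multiplying all lengths by $\sqrt{n_0}$ restores density one and divides the energy by at least $n_0^{\gamma/2}$. The upper bounds become $Cn_0^{-\gamma/2}\log(n_0R)$ and $Cn_0^{-\gamma/2}\log(n_0/\lambda)$. They are still $O(\log R)$ and $O(\log\lambda^{-1})$, and are of smaller order if $n_0\to\infty$.

### B. Origin of the Ingredients

The relation behind (7) is the classical self-stress of a complete graph on affinely dependent points [6, Lemma 2.5]. Integrating strain along lines is standard in continuum elasticity [7]. Random paths and logarithmic test functions are the usual tools for planar resistor networks [8], and scalar long-range networks on Poisson points are studied in [9]. In Appendix E, the lens argument adapts one from greedy routing [10], the averaging lemma is of Blum–Hanson type [11], and the Poisson coupling is standard [12]. The contribution here is to combine these ideas in Proposition 1, where the same quadrilateral handles both long distances and missing local links.

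## VI. Conclusion

The logarithmic law follows from two bilinear identities, an average over two random points, and the Cauchy–Schwarz inequality. The geometry enters the bounds through the local quantities $W_u$ and $U_z$. These are bounded on a lattice and bounded on average in a random network, so one argument serves both.

## Appendix A: Proof of Theorem 1

The matrices $D\pm A$ represent the nonnegative forms $\sum(v(x)\pm v(y))^{\mathsf T}J_{xy}(v(x)\pm v(y))$, and $D-A\succ0$. Hence $D\succ0$, and $T$ is similar to the symmetric matrix $D^{-1/2}AD^{-1/2}$, whose spectrum lies in $[-1,1)$. Therefore
$$(D-A)^{-1}=\lim_{\theta\uparrow1}\sum_{n\ge0}\theta^nT^nD^{-1}.$$
The $(p,p)$ block reads $J_{\rm e}(p)^{-1}=(I+\Delta_p)D_p^{-1}$. Displacing only $p$ in (3) gives $J_{\rm e}(p)\preceq D_p$, so $\Delta_pD_p^{-1}\succeq0$. Abel's theorem permits $\theta=1$ when the series converges.

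If $N_{\rm t}\ge2$, a null vector of $D+A$ satisfies $v(x)=-v(y)$ on every link. Invertibility of $D-A$ gives every agent a path to an anchor, so $v=0$. Thus $-1$ is not an eigenvalue of $T$, and the series converges.

For $N_{\rm t}=1$, take $r=5$, agents $(\pm1,0),(0,4)$, and anchors $(\pm1,-5),(5,4)$. Zero energy forces $v(\pm1,0)=(a,0)$, $v(0,4)=(0,b)$ and $4b\pm a=0$. Hence $D-A$ is invertible. But $v(\pm1,0)=(\pm4,0)$, $v(0,4)=(0,1)$ is a null vector of $D+A$. So $T$ has the eigenvalue $-1$, with an eigenvector that is nonzero at every agent, and $[T^n]_{pp}\not\to0$. ∎

## Appendix B: Proof of Proposition 1

Fix $v$. Let $\xi_u^2$ be the energy of the links with an end in $Q_u$, so that $\sum_u\xi_u^2\le2\mathcal E(v)$.

*Step 1: Nearby nodes.* Let $x,y\in K$ be nodes at distance $d\le7\max h_z$. If they are not linked, (7) replaces them by a pair at most $0.99$ times as far apart, at the cost of a factor $5\delta^{-2}$. Repeating this, we reach a link within $C\log(1+d)$ rounds, without leaving $B(x,100d)$. By (4), for a suitable constant $m$, the stretch $|s(x,y)|$ is at most $C(1+d)^{m-2}$ times the square root of that link's energy. In particular,
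$$|s(x,y)|\le C(1+d)^{m-2}\sum_{|u-x|\le C(1+d)}\xi_u.\tag{8}$$

*Step 2: Interpolation.* Each point $x\in K\cap Q_z$ is an affine combination of the frame of $Q_z$. The coefficients are ratios of areas, so they are bounded. If $x$ is not a node, define $v(x)$ by the same combination. No continuity is needed.

Let $x\in K\cap Q_z$ and $y\in K\cap Q_{z'}$ with $|x-y|\le1$. By (6), $s(x,y)$ is a combination, with bounded coefficients, of stretches among at most six nodes. These nodes are within $7\max(h_z,h_{z'})$ of each other. So (8) gives
$$|s(x,y)|\le g_z+g_{z'},\qquad g_z=Ch_z^{m-2}\sum_{|u-z|\le C_0h_z}\xi_u.\tag{9}$$

*Step 3: Averaging.* We claim that for $t\ge2$ and $p,q\in K$ with $d=|p-q|\le Ct$,
$$|s(p,q)|\le Ct\sum_z\big(\omega_t(z-p)+\omega_t(z-q)\big)g_z.\tag{10}$$
By (9) we may assume $d>1$. Let $G(x,y)$ be the sum of $g_z$ over the cells meeting the segment $[x,y]\subset K$. Apply (5) with $n=\lceil|x-y|\rceil$. A cell contains at most three division points, so $|s(x,y)|\le6nG(x,y)$.

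Shrinking $K$ towards $p$ shows that $K\cap B(p,d)$ contains a disc of radius $d/3$. Choose $a,b$ independently and uniformly in that disc. Except with probability $O(\eta)$, the point $a$ is at least $\eta d$ from $p$ and $q$, and $b$ is at least $\eta d$ from the lines $pa$ and $qa$. Fix a small $\eta$. Then (7) applies with probability at least $1/2$, and so
$$|s(p,q)|\le Cd\;\mathbb E\big[G(p,a)+G(p,b)+G(q,a)+G(q,b)+G(b,a)\big].$$

Seen from a fixed $x\in B(p,d)$, the cell $Q_z$ subtends an angle at most $C/(1+|z-x|)$. Hence
$$\mathbb P\big([x,a]\text{ meets }Q_z\big)\le\frac{C}{1+|z-x|}.$$
Averaging this over $x=b$ gives at most $C/d$. Only cells with $|z-p|\le d+1$ can be met, so (10) follows.

By (1), $\omega_t(z-p)\le Ch_z^2\,\omega_t(u-p)$ whenever $|u-z|\le C_0h_z$, and likewise for $q$. Substituting the definition of $g_z$ into (10) gives
$$|s(p,q)|\le Ct\sum_u\big(\omega_t(u-p)+\omega_t(u-q)\big)W_u\xi_u.\tag{11}$$

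*Step 4: Conclusion.* By Cauchy–Schwarz,
$$|s(p,q)|^2\le Ct^2\big(S_t(p)+S_t(q)\big)\mathcal E(v).$$
In case (a), $|s(p,\nu)|/t$ equals $|e^{\mathsf T}v(p)|$ if $N_{\rm t}=1$, and $|v(p)|$ otherwise. In case (b),
$$s(p,q_1)-s(p,q_j)=\beta(q_j-q_1,v(p)).$$
The vectors $q_2-q_1$ and $q_3-q_1$ have length at most $4t$ and determinant at least $t^2/50$ in absolute value. Thus $|v(p)|\le Ct^{-1}\max_j|s(p,q_j)|$. Both claims now follow from (3). ∎

## Appendix C: Proof of Proposition 2

Translate $p$ to the origin, together with the cells, and let
$$f(x)=\max\Big\{0,\ \log\frac{1+t}{1+|x|}\Big\}.$$
This radial function has slope at most $2\omega_t$, so
$$|f(x)-f(y)|\le2|x-y|\max\{\omega_t(x),\omega_t(y)\}.$$
For an agent $x$, let $\tilde f(x)$ be the minimum of $f$ over its cluster. Put $\tilde f=f=0$ at the anchors. By (1), $|\tilde f(x)-f(x)|\le2(1+\rho_x)^3\omega_t(x)$. For nodes at distance $d$ it follows that
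$$|\tilde f(x)-\tilde f(y)|\le2(1+d)\big[(1+\rho_x)^3\omega_t(x)+(1+\rho_y)^3\omega_t(y)\big].$$

Take $v=\tilde fe$, where $e$ is a fixed unit vector, radial at $p$ in the exceptional case. Links of length at most $1/4$ have zero energy, because $\tilde f$ is constant on clusters and vanishes near the anchors. All other links satisfy $J_{xy}\preceq C(1+d)^{-\gamma}I$. Summing by cells gives $\mathcal E(v)\le CF_t(p)$. Finally, $\tilde f(p)\ge\frac12\log t$, and (3) completes the proof. ∎

## Appendix D: Proof of Theorem 2

*1) Upper bounds.* Let $K\subset\Omega$ be an axis-parallel square with integer corners. If $N_{\rm t}\ge2$, adding the unit diagonals of $K$ as links changes the energy by a bounded factor. So we may assume that they are present. Three corners of a unit square form a frame, so $h_z=1$.

Consider an unlinked pair at distance $d\le7$. After a lattice symmetry, it consists of $(0,0)$ and $(i,j)$ with $i\ge2$ and $i\ge j\ge0$, and $K$ contains $a=(1,0)$ and $b=(1,1)$. The other five squared distances are at most $d^2-1\le(0.99d)^2$. Both triangles have area at least $1/2\ge d^2/100$. The pair is therefore braced.

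Proposition 1 now applies with $W_u\le C$, so $S_t\le C\log t$. For (a), take $K$ centred at $p$ with side $2\lceil|p-\nu|\rceil$. For (b), take an $L\times L$ square that contains $p$ and has anchors at its corners.

*2) Lower bounds.* Here $\rho_x=0$ and $U_z\le1$, so $F_t(p)\le C\sigma\log t$ with $\sigma$ fixed. For (a), use Proposition 2 with $t=|p-\nu|/3$. For (b), use $t=\sqrt L$, noting that only a fraction $O(1/L)$ of the agents lie within $2t$ of an anchor. ∎

## Appendix E: Proof of Theorem 3

### A. Short Pairs Are Linked or Braced

**Lemma 1.** W.h.p., any two nodes within distance $\log N$ are linked or braced.

*Proof:* We first show that Condition 2 implies $\pi r^2\ge2.9\log N$ for large $N$. Connectivity is monotone in $r$, so it suffices to rule out equality along a subsequence.

Assuming equality, place $N^{1/2+o(1)}$ disjoint discs of radius $r+1$ with centres on $\partial\Omega$. Keep them away from any corner and from the single anchor, if there is one. Each meets $\Omega$ in area $(1.45+o(1))\log N$. If a disc contains exactly one node, lying within distance $1$ of its centre, that node is isolated. This event has probability $N^{-1.45+o(1)}$ for one disc, and $N^{-2.9+o(1)}$ for two given discs together. By Bonferroni's inequality, the network is disconnected with probability at least
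$$N^{-0.95+o(1)}-N^{-1.9+o(1)},$$
which contradicts Condition 2.

Now let $x,y$ be nodes with $r<d=|x-y|\le\log N$. The lens $\Lambda=B(x,0.99d)\cap B(y,0.99d)$ has area greater than $0.37\pi d^2$. Two points of $\Lambda$ on the same side of the line $xy$ are within $0.99d$ of each other. Indeed, the one farther from the line is at least as far from $x$ or from $y$ as from the other point.

Call $a,b\in\Lambda$ *aligned* if $xab$ or $yab$ has area less than $\delta d^2$. Since $|a-x|,|a-y|\ge0.01d$, the points aligned with a given $a$ lie in two strips and occupy area at most $C\delta d^2$. Fix $\delta$ so that this is at most $0.001\pi d^2$.

Among three pairwise nonaligned nodes of $\Lambda$, two lie on the same side and brace $x,y$. So if $x,y$ are not braced, a maximal nonaligned family has at most two nodes. Delete from $\Lambda\cap\Omega$ the points aligned with them. The remaining set contains no node and is determined by a tuple of at most four nodes.

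Given that tuple, a set of area $\alpha$ avoids the other agents with probability at most $(1-\alpha/N)^{N-4}$. There are three cases.

| Position of $x$ | Remaining area, at least | Probability, at most | Expected tuples, at most |
|---|---|---|---|
| Farther than $\log N$ from $\partial\Omega$ | $0.36\pi d^2$ | $N^{-1.04}$ | $N^{1+o(1)}$ |
| Within $2\log N$ of a corner | $0.02\pi d^2$ | $N^{-0.05}$ | $N^{o(1)}$ |
| Elsewhere | $0.18\pi d^2$ | $N^{-0.52}$ | $N^{1/2+o(1)}$ |

For the second row, $\Lambda$ contains the disc of radius $0.49d$ about the midpoint of $xy$, so $\Lambda\cap\Omega$ contains a disc of radius $0.16d$. For the third, $\Lambda$ is symmetric about that midpoint, which lies in $\Omega$, and $\partial\Omega$ is asymptotically flat at scale $\log N$. So $\Omega$ contains at least half of $\Lambda$, up to area $o(d^2)$. A union bound finishes the proof. ∎

### B. The Local Quantities Are Bounded on Average

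Take the first $(1+o(1))N$ points of an independent uniform sequence in $\Omega$. Stop the same sequence after a Poisson number of points with mean $N/2$, and again after an independent further Poisson number with mean $3N/2$. Extend both samples independently outside $\Omega$. This gives Poisson processes $\Pi^-\subset\Pi^+$ on the plane, of intensities $1/2$ and $2$. W.h.p. the original sample contains $\Pi^-\cap\Omega$ and is contained in $\Pi^+$. For the upper bounds the sample is the set of agents. For the lower bounds it also includes the anchors of case (b).

Frames come from the following observation.

**(F)** Let $Q_z$ meet $\Omega$ and let $1\le h\le D_{\rm net}$. Then $\Omega\cap B(z,2h)$ contains three discs of radius $h/20$ such that any choice of one node from each is a frame of size $h$.

Indeed, this set contains a disc of radius $h/3$. Centre the small discs at the vertices of a concentric equilateral triangle of circumradius $h/4$. The triangle on the chosen nodes then contains a disc of radius $h/8-h/20$, whose area exceeds $h^2/100$.

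Let $h_z$ be the least positive integer $h$ such that every disc of radius $h/20$ in $B(z,2h)$ meets $\Pi^-$. Each such disc contains one of a bounded number of grid squares of side $h/40$. Hence
$$\mathbb P(h_z>h)\le C\exp(-ch^2).\tag{12}$$
W.h.p., $7h_z\le\log N$ for all cells meeting $\Omega$. By (F) and Lemma 1, Proposition 1 then applies with $K=\Omega$. Extend the sum defining $W_u$ to all $z\in\mathbb Z^2$. By (12) and Minkowski's inequality, $W_u$ has finite moments of all orders.

Let $U_z^+$ be $U_z$ computed with $\Pi^+$ as the set of agents. The expected number of self-avoiding paths in $\Pi^+$ that start in $Q_z$ and take $n$ steps of length at most $1/4$ is at most $2(\pi/8)^n$. Cluster diameters thus have exponential tails, and $U_z^+$ also has all moments finite.

Put $Y_z=1+W_z^2+U_z^+$. This field is stationary and has all moments finite. W.h.p., for all $z$, it dominates $W_z^2$ and the number of agents in $Q_z$. In the coupling for the lower bounds it also dominates $U_z$.

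**Lemma 2.** Let $a_{zu}\ge0$ be deterministic weights, depending on $N$, with total $a_*\in(0,\infty)$. If all row and column sums are uniformly $o(a_*)$, then w.h.p. $\sum_{z,u}a_{zu}Y_zY_u\le Ca_*$.

*Proof:* Since $2Y_zY_u\le Y_z^2+Y_u^2$, the sum is at most $a_*\sum_z\mu_zY_z^2$, where $\sum_z\mu_z=1$ and $\max_z\mu_z\to0$. The covariances of $Y_z^2$ and $Y_u^2$ are bounded. They tend to zero as $|z-u|\to\infty$, because $Y_0^2$ can be approximated in mean square by a function of the Poisson processes in a bounded window. So $\sum_z\mu_zY_z^2$ has constant mean and vanishing variance, and Chebyshev's inequality applies. ∎

### C. The Upper Bounds

Let $Z$ index the cells meeting $\mathcal R$, and let $M=|Z|$. The area of $\mathcal R$ is $\Theta(M)$ and tends to infinity, so w.h.p. $\mathcal R$ contains $\Theta(M)$ agents. We assign a scale $t_z$ and anchors $q_{zj}$ to each $z\in Z$.

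In case (a), take $t_z=R$ and the anchor $\nu$.

In case (b), let $t_z$ be the least $t\in\{L,2L,4L,\dots\}$ such that every disc of radius $t/20$ in $\Omega\cap B(z,2t)$ contains an anchor. As in (12), $\mathbb P(t_z>t)\le C\exp(-ct^2/L^2)$ for these $t$, so $\mathbb E\log(t_z/L)\le C$. Markov's inequality gives $\sum_{z\in Z}\log t_z\le2M\log L$ w.h.p.

Since $\lambda N\to\infty$, w.h.p. every disc of radius $D_{\rm net}/40$ in $\Omega$ contains an anchor, and then all $t_z\le D_{\rm net}$. By (F), each cell has a frame of anchors $q_{z1},q_{z2},q_{z3}$ of size $t_z$.

In both cases, condition on the anchors, which are independent of $Y$. Proposition 1 gives
$$\sum_{p\in\mathcal R}\operatorname{err}(p)\le C\sum_{z\in Z}\sum_ua_{zu}Y_zY_u,\qquad a_{zu}=\omega_{t_z}(u-z)^2+\sum_j\omega_{t_z}(u-q_{zj})^2.$$
The row sums are $\Theta(\log t_z)$ and the column sums are at most $4M$. The total is $\Theta(M\log R)$ in case (a). It is $\Theta(M\log L)$ in case (b), where also $\log t_z\le\log D_{\rm net}=o(M)$. Lemma 2 yields both upper bounds.

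### D. The Lower Bounds

Take $t=R/5$ in case (a) and $t=\sqrt L$ in case (b). Call $z\in Z$ *good* if no anchor lies within $2t+1$ of $z$, if $Y_z\le t$, and if
$$\sum_{z',u}\omega_t(z'-z)^2\phi_{u-z'}Y_{z'}Y_u\le C\sigma\log t.$$
Each requirement holds with probability $1-o(1)$, uniformly in $z$. The first is automatic in (a) and follows from $\lambda t^2\to0$ in (b). The second follows from Markov's inequality. The third follows from Lemma 2, since the weights have total $\Theta(\sigma\log t)$ and row and column sums at most $\sigma$.

By Cauchy–Schwarz, $\mathbb E\sum_{z\in Z}Y_z\mathbf 1\{z\text{ is not good}\}=o(M)$. Hence w.h.p. at least half of the agents in $\mathcal R$ lie in good cells. By Proposition 2, each of these has error at least $c\,\sigma^{-1}\log t$. ∎

## Appendix F: Proof of Proposition 3

This appendix is not used in Theorems 1–3. The idea is to apply (11) at $n$ different scales, which use almost disjoint sets of links. Let $s_0$ be the stretch defined by the inner product. Fix $n$, and write $C_n$ for constants depending on it.

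*1) Coarse networks.* Let $\ell\in\{4,4^2,\dots,4^n\}$, and let $p,q$ be nodes in $B(\nu,3R)$. In each square $\ell Q_u\subset\Omega$ holding at least $\ell^2/4$ points of $\Pi^-$, put a virtual node at their centroid, with their mean displacement. Consider the virtual nodes together with $p$ and $q$, taking $\ell$ as the unit of length.

Squares reach this count independently, with probability bounded below. So (12) holds for frames of virtual nodes, uniformly in $\ell$. The corresponding weights $W_u^{(\ell)}$ have uniformly bounded moments, and we write $S_t^{(\ell)}$ for the corresponding sums.

Give a link of length $d'$ the weight $\min\{(1+d')/\ell,\ \ell/(1+d')\}$. Let $\xi_{\ell,u}^2$ be the weighted energy of the links with an end in $\ell Q_u$. The weights of a link have a bounded sum over $\ell$, so
$$\sum_{\ell,u}\xi_{\ell,u}^2\le C\mathcal E(v).\tag{13}$$

We verify (8), with a larger fixed exponent, for the coarse network. Let $x\in\ell Q_u$ and $y\in\ell Q_{u'}$ be virtual nodes at distance $d\ell$. If $(d+3)\ell\le r$, all the points $a,b$ defining them are linked. As $\gamma\le4$, we have $s_0(a,b)^2\le C(1+|a-b|)^6\mathcal E_{ab}$. By (6) and Cauchy–Schwarz,
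$$\ell^{-1}|s_0(x,y)|\le C\ell^{-3}\Big(\sum_{a,b}s_0(a,b)^2\Big)^{1/2}\le C(1+d)^4(\xi_{\ell,u}+\xi_{\ell,u'}).$$

For the other pairs needed, (6), Lemma 1 and Step 1 of Appendix B give (8) with a constant $C_n$. If $(d+3)\ell>r$, this constant is absorbed by one more factor $1+d$, because $r\to\infty$. For pairs containing $p$ or $q$, we absorb it by adding $C_n\mathcal E(v)^{1/2}$ to $\xi_{\ell,u}$ in the squares of $p$ and $q$.

Steps 2 and 3 of Appendix B now give (11) at each scale. Average these $n$ inequalities and apply Cauchy–Schwarz with (13). W.h.p., for all such $p,q$ and all $v$,
$$s_0(p,q)^2\le R^2\big(X(p)+X(q)\big)\mathcal E(v),\tag{14}$$
where
$$X(x)=\sum_\ell\Big(Cn^{-2}S^{(\ell)}_{R/\ell}(x/\ell)+C_nS^{(\ell)}_2(x/\ell)\Big).$$

By (1), $X$ varies by a bounded factor within a cell. Its mean-square norm at any point is at most $\eta:=Cn^{-1}\log R+C_n$. Its average over the agents of $\mathcal R$ is w.h.p. at most $CM^{-1}\sum_{z\in Z}Y_zX(z)$, which has mean at most $C\eta$. For $N_{\rm t}=1$, take $q=\nu$, apply Markov's inequality, and let first $N$ and then $n$ tend to infinity.

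*2) The case $N_{\rm t}\ge2$.* Apply (F) at the cell of $\nu$ with $h=R/2$. W.h.p. each of the three discs contains $\Theta(R^2)$ agents. Let $q_j$ be the centroid of the agents in the $j$th disc, and let $v(q_j)$ be their mean displacement. As in Step 4 of Appendix B, for $x\in\{p,\nu\}$,
$$|v(x)-v(q_1)|\le C\max_j\big(R^{-1}|s_0(x,q_j)|+|v(q_j)-v(q_1)|\big).$$

By (6) and (14), the square of the first term is at most $C(X(x)+\bar X)\mathcal E(v)$. Here $\bar X$ is the average of $X$ over the agents in the discs. As above, it is w.h.p. bounded by a variable of mean at most $C\eta$.

For the second term, average the original inequality (11) over pairs of agents from two different discs. This gives
$$|v(q_j)-v(q_1)|^2\le C\mathcal E(v)\sum_u\bar\omega_u^2W_u^2,\qquad \bar\omega_u=R^{-2}\sum_{|z-\nu|\le2R}Y_z\,\omega_R(u-z).$$
Minkowski's inequality gives $(\mathbb E\bar\omega_u^4)^{1/4}\le CR/(R+|u-\nu|)^2$, so $\sum_u\bar\omega_u^2W_u^2$ has bounded mean.

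Since $v(\nu)=0$, it follows from (3) that $\overline{\operatorname{err}}(\mathcal R)$ is w.h.p. bounded by a variable of mean at most $C(\eta+1)$. We conclude as before. ∎
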